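\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Modular tensor powers]{Tensor powers and the modular Plancherel measure of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tensor product, modular representation, projective module, Markov chain, cutoff}


\begin{abstract} Fix a prime $p$. We determine how large $r$ must be for the $r$th tensor power of the natural permutation module of $S_n$ in characteristic $p$ to contain every simple module in nearly the same proportion as the regular module does. The answer is $\frac{3}{4}n\log n+O(n)$ for odd $p$ and $\frac{2}{3}n\log n+O(n)$ for $p=2$, whereas in characteristic $0$ it is $n\log n+O(n)$. More generally we locate the separation cutoff of the modular tensor product Markov chain for every Young permutation module. No decomposition numbers are needed. The main step is to show that all projective characters of $S_n$ obey the bound which Biane proved for balanced Young diagrams. \end{abstract}

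\maketitle

\section{Introduction} \label{intro}

Let $V$ be a module for a finite group $G$ over an algebraically closed field $k$ of characteristic $p>0$. Suppose that no nontrivial element of order prime to $p$ acts on $V$ as a scalar. Brauer's character theory then shows that for large $r$, the simple modules occur as composition factors of $V^{\otimes r}$ in nearly the same proportions as in $kG$. How large $r$ has to be is a question about a Markov chain, introduced by Benkart, Diaconis, Liebeck and Tiep \cite{BDLT}. They found sharp rates for several groups of Lie type of small rank, whose simple modules are explicitly known. For the symmetric groups there is no usable general formula even for the dimensions of the simple modules, and to our knowledge sharp rates have been found only in characteristic $0$. This paper finds them, in separation distance, for every fixed prime $p$.

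We need some notation. Modules are finite dimensional. For a simple module $D$, let $P_D$ be its projective cover and let $[W:D]$ be its multiplicity as a composition factor of $W$. A nonzero module $W$ defines a probability measure $Q_W$ on the simple modules, and the case $W=kG$ is the modular Plancherel measure $\pi$:
\[ Q_W(D)=\frac{[W:D]\dim D}{\dim W}, \qquad \pi(D)=\frac{\dim P_D\,\dim D}{|G|}. \]
The tensor product chain moves from $D$ to $E$ with probability $Q_{D\otimes V}(E)$. It has $\pi$ as a stationary distribution, and after $r$ steps from the trivial module its distribution is $Q_{V^{\otimes r}}$. The separation distance of $Q_W$ from $\pi$ is
\[ \sep(W)=\max_D\left(1-\frac{Q_W(D)}{\pi(D)}\right).\]
Throughout the paper $p$ is fixed, and $w$ is the length of the shortest nontrivial cycle of order prime to $p$. Thus
\[ w=2 \ \mbox{ for odd } p, \qquad w=3 \ \mbox{ for } p=2. \]

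The following two theorems are proved in Section \ref{young}.

\begin{theorem} \label{main1} Let $V=k^n$ be the natural permutation module of $S_n$, and write $r=\frac{w+1}{2w}\,n\log n+cn$.
\begin{enumerate}
\item There is a constant $A$, depending only on $p$, such that for all large $n$, all $c\geq 0$ and all simple modules $D$,
\[ \left|\frac{n!\,[V^{\otimes r}:D]}{n^r\dim P_D}-1\right|\leq Ae^{-wc}. \]
\item If $n\rightarrow\infty$ and $c\rightarrow-\infty$, then $\sep(V^{\otimes r})\rightarrow 1$.
\end{enumerate}
\end{theorem}

For a partition $\nu$ of $n$, let $M^{\nu}$ be the permutation module on the cosets of $S_{\nu_1}\times S_{\nu_2}\times\cdots$. We write $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{theorem} \label{main2} Let $n\geq 3$, let $V=M^{\nu}$ and let $\theta=\sum_j(\nu_j)_w/(n)_w$.
\begin{enumerate}
\item There is a constant $A$, depending only on $p$, such that
\[ \sep(V^{\otimes r})\leq A\,n^{(w+1)/2}\theta^r. \]
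\item If $n\rightarrow\infty$, and $\nu$ and $r$ vary so that $n^{(w+1)/2}\theta^r\rightarrow\infty$, then $\sep(V^{\otimes r})\rightarrow 1$.
\end{enumerate}
\end{theorem}

Thus there is a separation cutoff at $\frac{(w+1)\log n}{2\log(1/\theta)}$ whenever this number tends to infinity.

It is useful to compare Theorem \ref{main1} with characteristic $0$. There Fulman \cite{F1} showed that $n\log n+cn$ steps suffice in total variation. He later proved a total variation cutoff at $\frac12 n\log n$ \cite{F2} and a separation cutoff at $n\log n$ \cite{F3}. Reduction modulo $p$ can only decrease these distances, so his results give the upper bound $n\log n$ for modular separation. Theorem \ref{main1} says that the true constant is $\frac34$ for every odd prime and $\frac23$ for $p=2$. The slowest representations in characteristic $0$ are the trivial and sign representations, whose diagrams are long and thin. The next result, proved in Section \ref{projective}, implies that such diagrams make up a negligible part of any projective module. Let $|\sigma|$ be the least number of transpositions with product $\sigma$.

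\begin{theorem} \label{main3} For every $b$ there is a constant $C$, depending only on $p$ and $b$, with the following property. If $\Phi$ is the character of a projective $kS_n$-module and $|\sigma|\leq b$, then
\[ |\Phi(\sigma)|\leq C\,\Phi(1)\,n^{-|\sigma|/2}. \]
\end{theorem}

Biane \cite{Bi} proved this estimate for irreducible characters whose diagrams have $O(\sqrt n)$ rows and columns; see \cite{FS} and \cite{T} for extensions to long permutations. We use his method of expanding products of Jucys--Murphy elements. In place of a hypothesis on diagrams, we use for odd $p$ that $\Phi$ vanishes on cycles of length divisible by $p$. For $p=2$ we use that $\Phi$ remains a character when multiplied by the Brauer character of a spin module.

Theorem \ref{main3} concerns short permutations, while a multiplicity in $V^{\otimes r}$ is a sum over the whole group. To pass from one to the other, we build a Young subgroup one point at a time. The invariants of the subgroup built so far form a projective module for the symmetric group on the remaining points, so Theorem \ref{main3} can be applied afresh at every step.

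Three limits of these results should be stated. First, we do not determine the total variation mixing time. For the natural module it is at most $\frac12 n\log n+O(n)$ by \cite{F2}, and we have no matching lower bound. Second, we do not track the dependence of the constants on $p$. Third, the two-sided estimate is proved only for the natural module; Theorem \ref{main2} is about separation, which is one-sided.

\section{General groups} \label{general}

This section restates the problem in terms of projective characters, for any finite group $G$. We use the following standard facts, for which see Part III of \cite{Se}. A projective $kG$-module $P$ lifts to characteristic $0$, and we call the character $\Phi$ of the lift the character of $P$. It vanishes on elements of order divisible by $p$. If $W$ has Brauer character $\varphi$, extended by $0$ to all of $G$, then $P\otimes W$ is projective with character $\Phi\varphi$, and
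\[ \dim\Hom_G(P,W)=\frac{1}{|G|}\sum_{g\in G}\Phi(g)\overline{\varphi(g)}, \qquad \dim\Hom_G(P_D,W)=[W:D]. \]

By a {\it normalized character} we mean $\chi/\chi(1)$, where $\chi$ is the character of a nonzero complex representation, possibly reducible. It is {\it projective} if $\chi$ can be taken to be the character of a projective module. A normalized character $\tau$ is extended linearly to $\mathbb{C}G$. It is then a trace, and it is positive: $\tau(z^*z)\geq 0$.

For a nonzero projective module $P$ and a nonzero module $W$, put
\[ R(P,W)=\frac{|G|\dim\Hom_G(P,W)}{\dim P\,\dim W}. \]
Then $R(P_D,W)=Q_W(D)/\pi(D)$, and every $R(P,W)$ is a convex combination of these numbers. Hence
\begin{equation} \label{sepformula} \sep(W)=1-\min_P R(P,W). \end{equation}

\begin{lemma} \label{monotone} For all nonzero modules $W$ and $U$, $\sep(W\otimes U)\leq\sep(W)$. \end{lemma}

\begin{proof} One has $R(P,W\otimes U)=R(P\otimes U^*,W)$, and $P\otimes U^*$ is projective. Now apply (\ref{sepformula}). \end{proof}

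Let $\tau$ be the normalized character of $P$. For a subgroup $H$, define
\[ L(H)=\sum_{h\in H}\tau(h). \]
This is $|H|$ times the proportion of the dimension of the lift of $P$ taken up by the $H$-invariants. In particular $L(H)\geq 0$, and if $L(H)=0$ then $L$ vanishes on all subgroups containing $H$. The first equality below is the modular form of the expression for multiplicities by fixed point ratios in \cite{F1}.

\begin{lemma} \label{stabilizer} Let $\Omega$ be a finite $G$-set, let $\alpha(g)$ be the proportion of $\Omega$ fixed by $g$, and let $H$ be the stabilizer of a uniformly random point. Then
\[ R(P,k\Omega)=\sum_{g\in G}\alpha(g)\tau(g)=\mathbb{E}\,L(H). \]
\end{lemma}

\begin{proof} The Brauer character of $k\Omega$ is $|\Omega|\alpha$ on elements of order prime to $p$, and $\tau$ vanishes on the other elements. This gives the first equality. The second holds since $\alpha(g)$ is the chance that $g\in H$. \end{proof}

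The next lemma says that passing to invariants preserves projectivity. Let $e_H=\frac{1}{|H|}\sum_{h\in H}h\in\mathbb{C}G$. When $L(H)>0$, define
\[ \tau_H(z)=\frac{\tau(e_Hz)}{\tau(e_H)} \qquad (z\in\mathbb{C}G). \]

\begin{lemma} \label{condition} The functional $\tau_H$ is positive. If $K$ is a subgroup which commutes with $H$ and meets it trivially, then the restriction of $\tau_H$ to $K$ is a normalized projective character. Its irreducible constituents are among those of the restriction of $\tau$. \end{lemma}

\begin{proof} Positivity follows from $\tau(e_Hz^*z)=\tau((ze_H)^*ze_H)$. On $K$, the functional $\tau_H$ is the normalized character of the $H$-invariants in the lift of $P$, which gives the last assertion. The restriction of $P$ to $H\times K$ is projective, so it is a direct sum of outer tensor products of indecomposable projective modules. Thus $\Phi(hg)=\sum_i\Phi_i(h)\Psi_i(g)$ for projective characters $\Phi_i$ of $H$ and $\Psi_i$ of $K$. Averaging over $h$ gives $\sum_i\langle\Phi_i,1\rangle\Psi_i$, a projective character. \end{proof}

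\section{Projective modules of symmetric groups} \label{projective}

This section proves Theorem \ref{main3} and uses it to estimate $L(H)$ for Young subgroups $H$. Implied constants and $o(1)$ terms may depend on $p$ and on parameters said to be fixed. They never depend on the character.

We let $c_j$ denote a $j$-cycle. The content of the box in row $i$ and column $j$ of a diagram is $j-i$, and $h(\lambda)$ is the larger of the number of rows and the number of columns of $\lambda$. We recall two facts about the Jucys--Murphy elements $J_i=(1\;i)+\cdots+(i-1\;i)$; see \cite{OV}. In any complex representation of $S_n$, the eigenvalues of $J_n$ on the $\lambda$-isotypic component for $S_{n-1}$ are contents of boxes which can be added to $\lambda$. Also, $\sum_iJ_i^b$ acts in the irreducible representation $\lambda$ of $S_n$ as the sum of the $b$th powers of the contents of $\lambda$.

\begin{lemma} \label{moments} Fix an even $b\geq 2$ and let $n>b$. Let $\tau$ be any normalized character of $S_n$, and put $M=\max(\sqrt n,\tau(J_n^b)^{1/b})$.
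\begin{enumerate}
\item If $|\sigma|\leq b$, then $\tau(\sigma)=O((M/n)^{|\sigma|})$.
\item If $\xi$ is a class function with $|\xi|\leq|\tau|$ pointwise, then
\[ \xi(J_n^b)=(n-1)_b\,\xi(c_{b+1})+O(nM^{b-2}). \]
\end{enumerate}
\end{lemma}

\begin{proof} We may assume that $n$ is large. Note that $M\leq n$. Suppose that the nontrivial cycles of $\sigma$ have lengths $a_1+1,\dots,a_t+1$, and let $a=\sum a_i=|\sigma|\leq b$. Consider
\[ z=\prod_{x=1}^t\Big(\sum_{y\neq x}(x\;y)\Big)^{a_x}. \]
Each inner sum is conjugate to the self-adjoint element $J_n$. H\"older's inequality for traces therefore gives $|\tau(z)|\leq M^a$.

Expand $z$ as a sum of products of $a$ transpositions, indexed by the words $(y_1,\dots,y_a)$ of chosen letters. Call a letter {\it fresh} if it exceeds $t$ and occurs only once in the word. There are $(n-t)_a$ words in which all letters are fresh, and each gives a conjugate of $\sigma$. The number of words with exactly $f$ fresh letters is $O(n^{(a+f)/2})$, since every other letter is at most $t$ or is repeated.

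The permutation $\rho$ given by a word with $f$ fresh letters satisfies $f\leq|\rho|\leq a$. Indeed, if $y$ is fresh then $\rho=g(x\;y)g'=(g(x)\;y)gg'$, where $g$ and $g'$ fix $y$. So deleting this factor lowers $|\rho|$ by one.

Let $A_a$ be the maximum of $|\tau(\sigma)|$ over $|\sigma|=a$. We prove part 1 by induction on $a$, starting from $A_0=1$. Choosing $\sigma$ to attain the maximum, we get
\[ (n-a)_a\,A_a\leq M^a+O(n^{a-1/2})A_a+O\Big(\sum_{f<a}n^{(a+f)/2}(M/n)^f\Big). \]
The last sum is $O(M^a)$ because $M\geq\sqrt n$, and the middle term can be absorbed in the left hand side. This proves part 1.

For part 2, take $t=1$ and $a=b$. A word which is not entirely fresh now has a repeated letter, so $f\leq b-2$. By part 1, such words contribute $O(\sum_{f\leq b-2}n^{(b-f)/2}M^f)=O(nM^{b-2})$. \end{proof}

For $p=2$ we need the reduction of a spin representation. Such modules are classical (see \cite{Be}), and we include the short computation of the character values.

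\begin{lemma} \label{spin} Let $p=2$. There is a $kS_n$-module whose Brauer character $\varphi$ satisfies
\[ \frac{\varphi(c_m)}{\varphi(1)}=\prod_{j=1}^{(m-1)/2}\cos\frac{2\pi j}{m} \]
for all odd $m\leq n$. This number is negative when $m\equiv 3 \pmod 8$. \end{lemma}

\begin{proof} Embed $S_n$ in $SO(n+1)$ by the sum of the permutation and sign representations, and take its preimage in $Spin(n+1)$. On the standard torus element covering the rotation with angles $t_j$, the normalized character of the full spin representation is $\prod_j\cos(t_j/2)$. Restrict this representation to the preimage and reduce modulo $2$. The central element $-1$ acts trivially on the composition factors, so their direct sum is a $kS_n$-module. Its Brauer character at $c_m$ is the trace of the lift of $c_m$ which has odd order.

Up to signs and multiples of $2\pi$, the nonzero rotation angles of $c_m$ are $t_j=4\pi j/m$ for $1\leq j\leq(m-1)/2$. The torus element with these angles has order $m$, which gives the formula. If $m=8u+3$, the negative factors are those with $2u+1\leq j\leq 4u+1$, and there is an odd number of them. \end{proof}

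\begin{prop} \label{jm} Fix an even $b\geq 2$. Every normalized projective character $\tau$ of $S_n$ satisfies $\tau(J_n^b)=O(n^{b/2})$. \end{prop}

\begin{proof} Since $\tau(J_n^b)^{1/b}$ is nondecreasing in $b$, we are free to increase $b$. We may also assume that $n>b$. With $M$ as in Lemma \ref{moments}, it is enough to show that
\begin{equation} \label{goal} \tau(J_n^b)\leq O(nM^{b-2}), \end{equation}
for then $M^b=O(nM^{b-2})$ and so $M=O(\sqrt n)$.

If $p$ is odd, choose $b$ so that $b+1$ is an odd multiple of $p$. Then $\tau(c_{b+1})=0$, and (\ref{goal}) is part 2 of Lemma \ref{moments} with $\xi=\tau$.

If $p=2$, choose $b$ so that $b+1\equiv 3\pmod 8$. Let $\varphi$ be as in Lemma \ref{spin} and put $\xi=\tau\varphi/\varphi(1)$. Then $|\xi|\leq|\tau|$, and $\xi(c_{b+1})=-\gamma\,\tau(c_{b+1})$ with $\gamma>0$ independent of $n$. Moreover $\xi$ is the normalized character of a projective module, so $\xi(J_n^b)\geq 0$. Lemma \ref{moments} gives
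\[ 0\leq-\gamma\,(n-1)_b\,\tau(c_{b+1})+O(nM^{b-2}). \]
Thus $(n-1)_b\,\tau(c_{b+1})\leq O(nM^{b-2})$. Applying the lemma again, to $\tau$ itself, gives (\ref{goal}). \end{proof}

Theorem \ref{main3} follows at once from Proposition \ref{jm} and part 1 of Lemma \ref{moments}.

\medskip

{\bf Remark:} For $p=2$, vanishing on elements of even order would not be enough. The exterior algebra of $\mathbb{C}^n$ has character $\det(1+\sigma)$, which vanishes on all such elements. Its normalized value on a 3-cycle is $\frac14$ for every $n\geq 3$.

\begin{cor} \label{rows} Let $\tau=\sum_{\lambda}m_{\lambda}\chi^{\lambda}/\chi^{\lambda}(1)$ be a normalized projective character of $S_n$. Then $\sum_{\lambda}m_{\lambda}h(\lambda)^j=O(n^{0.51j})$ for $j=1,2,3$. \end{cor}

\begin{proof} The diagram $\lambda$ has a box of content $\pm(h(\lambda)-1)$. The restriction of $\tau$ to each $S_i$ is projective, so Proposition \ref{jm} gives
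\[ \sum_{\lambda}m_{\lambda}(h(\lambda)-1)^{100}\leq\sum_{i=1}^n\tau(J_i^{100})=O(n^{51}). \]
As the $m_{\lambda}$ are probabilities, H\"older's inequality finishes the proof. \end{proof}

For the rest of the section $\tau$ is a normalized projective character of $S_n$. A {\it configuration} is a list of disjoint subsets of $\{1,\dots,n\}$, called blocks, of which the last may be empty. Points in no block are called {\it free}. The Young subgroup $H$ of the configuration is the product of the symmetric groups of its blocks. If $L(H)>0$, define for $j\geq 2$
\begin{align*}
\tau_j&=\tau_H(\mbox{a $j$-cycle on free points}),\\
\psi_j&=\tau_H(\mbox{a $j$-cycle on one point of the last block and $j-1$ free points}),
\end{align*}
whenever such cycles exist. These numbers do not depend on the choice of cycle, because $\tau_H$ is invariant under conjugation by the normalizer of $H$.

\begin{lemma} \label{step} Consider a configuration with $L(H)>0$, with $N$ free points, and whose last block has size $i$.
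\begin{enumerate}
\item For $2\leq j\leq 4$, $\tau_j=O(N^{-(j-1)/2})$ and $\psi_j=O(N^{-0.49(j-1)})$.
\item Move a free point into the last block, and mark the data of the new configuration with $+$. Then
\[ L(H^+)=L(H)(1+i\psi_2), \]
and if this is positive then
\[ \psi_j^+=\frac{\tau_j+i\psi_{j+1}}{1+i\psi_2}. \]
Terms with a factor $i$ are omitted when $i=0$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $S_N$ be the symmetric group on the free points. By Lemma \ref{condition}, $\tau_H$ restricts to a normalized projective character of $S_N$. So the bound on $\tau_j$ is Theorem \ref{main3}.

Next let $x$ lie in the last block, and let $X$ be the sum of the transpositions $(x\;y)$ over free $y$. This is a Jucys--Murphy element, and it commutes with $S_N$. On the $\lambda$-isotypic component for $S_N$, its eigenvalues have absolute value at most $h(\lambda)$. Hence
\[ \pm X^j\leq\sum_{\lambda}h(\lambda)^je_{\lambda} \]
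in every unitary representation of $S_n$, where the $e_{\lambda}$ are the primitive central idempotents of $\mathbb{C}S_N$. Since $\tau_H$ is positive, Corollary \ref{rows} gives $\tau_H(X^j)=O(N^{0.51j})$ for $j\leq 3$. On the other hand, expanding the powers gives
\begin{align*}
\tau_H(X)&=N\psi_2,\\
\tau_H(X^2)&=(N)_2\,\psi_3+N,\\
\tau_H(X^3)&=(N)_3\,\psi_4+(2N-1)N\psi_2+(N)_2\,\tau_2.
\end{align*}
The bounds on $\psi_2,\psi_3,\psi_4$ follow in turn.

For part 2, let $B$ be the last block and let $y$ be the point moved. Decomposing $H^+$ into cosets of $H$ gives
\[ \sum_{h\in H^+}h=\Big(\sum_{h\in H}h\Big)\Big(1+\sum_{x\in B}(x\;y)\Big). \]
Applying $\tau$ gives the first formula. For the second, multiply on the right by a $j$-cycle $g$ on $y$ and $j-1$ other free points, and then apply $\tau$. Each $(x\;y)g$ is a $(j+1)$-cycle on $x$ and $j$ points which were free before the move. So the result is $L(H^+)\psi_j^+=L(H)(\tau_j+i\psi_{j+1})$. \end{proof}

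We can now find the effect of adding a whole block. Note that $S_a$ contains $(w-1)\binom{a}{w}$ cycles of length $w$.

\begin{prop} \label{block} Let $n$ be large. Start from a configuration with $L(H)>0$ and add, one point at a time, a new block of size $a$, where $w\leq a\leq n^{0.4}$. Suppose that at least $n/2$ points remain free. Then $L(H)$ is multiplied by
\[ \exp\left((w-1)\binom{a}{w}\Big(\overline{\tau}+o(n^{-(w-1)/2})\Big)\right), \]
where $\overline{\tau}$ is a weighted average of the values of $\tau_w$ at the intermediate configurations. In particular $\overline{\tau}=O(n^{-(w-1)/2})$. \end{prop}

\begin{proof} Let $\tau_j(i)$ and $\psi_j(i)$ be the values when the new block has size $i$. By part 1 of Lemma \ref{step},
\[ i\psi_2(i)=O(n^{-0.09}),\qquad i\psi_3(i)=O(n^{-0.58}),\qquad i\psi_4(i)=O(n^{-1.07}). \]
So by part 2, $L$ stays positive, and for $i\geq 1$
\begin{equation} \label{psi} \psi_w(i)=\tau_w(i-1)+o(n^{-(w-1)/2}). \end{equation}
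The step from size $i$ to size $i+1$ adds $(1+o(1))\,i\psi_2(i)$ to $\log L$. For odd $p$ the result follows from (\ref{psi}), since $\sum_{i<a}i=\binom a2$.

For $p=2$, every $\tau_2(i)$ is $0$, being the value of a normalized projective character at a transposition. Hence $\psi_2(1)=0$, and $\psi_2(i)=(1+o(1))(i-1)\psi_3(i-1)$ for $i\geq 2$. By (\ref{psi}) the increment of $\log L$ is then $i(i-1)(\tau_3(i-2)+o(1/n))$. Since $\sum_{i<a}i(i-1)=2\binom a3$, the proof is complete. \end{proof}

Blocks of size less than $w$ have no effect on $L(H)$. This is clear for blocks of size $1$. If $p=2$, an element of $H$ which moves the points of a block of size $2$ has even order, so $\tau$ vanishes on it.

For a Young subgroup $H$, define
\[ x(H)=\frac{\mbox{number of $w$-cycles in $H$}}{n^{(w-1)/2}}. \]

\begin{cor} \label{lower} There is a constant $A$, depending only on $p$, such that $L(H)\geq 1-A\,x(H)$ for every Young subgroup $H$. If $x(H)\leq\frac14$, then also $L(H)\leq 1+A\,x(H)$. \end{cor}

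\begin{proof} Discard the blocks of size less than $w$. Then $L(H)=1$ when $x(H)=0$, so any bounded range of $n$ is covered by increasing $A$. Since $L(H)\geq 0$, we may also assume that $x(H)\leq\frac14$. A block of size $a\geq w$ contains at least $a/2$ cycles of length $w$, so the blocks cover at most $n/2$ points. Each has size $O(n^{1/3})$. Proposition \ref{block} now gives $\log L(H)=O(x(H))$. \end{proof}

\section{Young permutation modules} \label{young}

This section proves Theorems \ref{main1} and \ref{main2} and gives examples. Let $\Omega$ be an $S_n$-set whose point stabilizers are Young subgroups, and let $\alpha(\sigma)$ be the proportion of $\Omega$ fixed by $\sigma$. Thus $\alpha(\sigma)$ is the chance that each nontrivial cycle of $\sigma$ lies inside a block of the stabilizer of a random point. There are at most $n^w$ cycles of length $w$ in $S_n$. So (\ref{sepformula}), Lemma \ref{stabilizer} and Corollary \ref{lower} give
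\begin{equation} \label{upper} \sep(k\Omega)\leq A\,n^{(w+1)/2}\alpha(c_w). \end{equation}

To see that this is sharp, we need a projective module with few invariants.

\begin{lemma} \label{core} There are constants $\delta>0$ and $C>1$, and for each $n$ a nonzero projective $kS_n$-module, with the following property. Let $m=o(n)$ and let $n$ be large. Let $H$ be a Young subgroup of $S_m\leq S_n$, and let $B$ be the total size of its blocks of size at least $n^{0.4}$. Then $L(H)\leq C^B$, and if $B=0$ then $L(H)\leq e^{-\delta x(H)}$. \end{lemma}

\begin{proof} Let $\kappa$ be the diagram with columns of lengths $(p-1)d,(p-1)(d-1),\dots,p-1$, where $d$ is as large as possible subject to $|\kappa|\leq n$. Then $d$ has order $\sqrt n$ and $n-|\kappa|=O(\sqrt n)$. The hook lengths in the first row of $\kappa$ are $pd-1,\dots,2p-1,p-1$, so $\kappa$ is a $p$-core. Hence $\chi^{\kappa}$ has defect zero and is a projective character \cite{JK}. We take the module induced from it to $S_n$.

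Consider any configuration with blocks inside $\{1,\dots,m\}$ and $L>0$. By Lemma \ref{condition} and the branching rule, each diagram $\lambda$ occurring in $\tau_H$ on the $N$ free points is obtained from $\kappa$ by adding $O(\sqrt n)$ boxes and then removing $o(n)$ boxes. In particular $h(\lambda)=O(\sqrt n)$. The formulas for $\sum J_i$ and $\sum J_i^2$ give
\[ \frac{\chi^{\lambda}(c_2)}{\chi^{\lambda}(1)}=\frac{\sum c}{\binom N2},\qquad \frac{\chi^{\lambda}(c_3)}{\chi^{\lambda}(1)}=\frac{\sum c^2-\binom N2}{2\binom N3}, \]
where $c$ runs over the contents of $\lambda$. Compare these sums with integrals over the triangle approximating $\kappa$. For odd $p$ one finds that $\sum c\sim-(p-2)dn/3$. For $p=2$ one finds that $\sum c^2\sim d^4/12\sim n^2/3$, so the second ratio is asymptotic to $-1/(2n)$. In both cases $\tau_w\leq-2\delta n^{-(w-1)/2}$ for some constant $\delta>0$.

By Proposition \ref{block}, a block of size $a<n^{0.4}$ therefore multiplies $L$ by at most $e^{-\delta x(S_a)}\leq 1$. For the larger blocks, Young's rule shows that $L(H)=0$ unless all blocks have size $O(\sqrt n)$. Also $\psi_2=\tau_H(X)/N=O(n^{-1/2})$, by the inequality for $X$ in the proof of Lemma \ref{step}. So each point of a large block multiplies $L$ by a bounded factor. \end{proof}

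Write $c_u^{(t)}$ for a product of $t$ disjoint $u$-cycles.

\begin{prop} \label{sharp} For a sequence of sets $\Omega$ as above with $n\rightarrow\infty$, put $q=\alpha(c_w)$ and $u=\lceil n^{0.4}\rceil$. Suppose that $n^{(w+1)/2}q\rightarrow\infty$, and that for large $n$:
\begin{enumerate}
\item $\alpha(c_j)\leq q^{j/w}$ for $w\leq j<2w$;
\item $\alpha(c_w^{(2)})\leq(1+o(1))q^2$;
\item $\alpha(c_u^{(t)})\leq q^{ut/w}$ whenever $ut\leq n/10$.
\end{enumerate}
Then $\sep(k\Omega)\rightarrow 1$. \end{prop}

\begin{proof} Let $y=n^{(w+1)/2}q$, $K=\min(\sqrt y,\log n)$ and $m=\lfloor n(K/y)^{1/w}\rfloor$. Then $K\rightarrow\infty$, $m\rightarrow\infty$, $m=o(n)$, and
\[ m^wq\sim Kn^{(w-1)/2}. \]
Let $U$ be the permutation module on the cosets of $S_m$, and let $P$ be the module of Lemma \ref{core}. Let $H$ be the intersection of $S_m$ with the stabilizer of a random point of $\Omega$. As $L$ is constant on conjugate subgroups, Lemma \ref{stabilizer} gives $R(P,k\Omega\otimes U)=\mathbb{E}\,L(H)$. By (\ref{sepformula}) and Lemma \ref{monotone}, it suffices to show that this tends to $0$. By Lemma \ref{core},
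\begin{equation} \label{two} \mathbb{E}\,L(H)\leq\mathbb{E}\,e^{-\delta x(H)}+\mathbb{E}\left[C^B\,1_{B>0}\right]. \end{equation}

Let $Z$ be the number of $w$-subsets of $\{1,\dots,m\}$ which lie inside a block of $H$. Then $\mathbb{E}Z=\binom mw q$. Sort pairs of $w$-subsets by the size of their union. Hypotheses 1 and 2 give
\[ \mathbb{E}Z^2\leq(1+o(1))(\mathbb{E}Z)^2+O\Big(\sum_{j=w}^{2w-1}(m^wq)^{j/w}\Big)=(1+o(1))(\mathbb{E}Z)^2. \]
By Chebyshev's inequality, $x(H)=(w-1)Z/n^{(w-1)/2}$ tends to infinity in probability. So the first term of (\ref{two}) tends to $0$.

For the second term, let $T$ be the largest number of disjoint $u$-sets each lying inside a block of $H$. Then $B\leq 2uT$ and $uT\leq m$. Hypothesis 3 gives $\mathbb{P}(T\geq t)\leq\binom mu^tq^{ut/w}$. Hence the second term is at most
\[ \sum_{t\geq 1}\left(\frac{C^2e\,m\,q^{1/w}}{u}\right)^{ut}. \]
This tends to $0$, because $mq^{1/w}=O(n^{1/3}\log n)$. \end{proof}

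We are now ready to prove Theorem \ref{main2}.

\begin{proof} Let $\Omega$ be the set of $r$-tuples of ordered set partitions with block sizes $\nu_1\geq\nu_2\geq\cdots$, so that $k\Omega=V^{\otimes r}$. Its stabilizers are intersections of Young subgroups, hence are Young subgroups. Also $\alpha=\beta^r$, where $\beta(\sigma)$ is the chance that $\sigma$ fixes one random ordered set partition. Since $\beta(c_w)=\theta$, part 1 follows from (\ref{upper}).

For part 2 we check the hypotheses of Proposition \ref{sharp}. Put $\rho_i=((\nu_i)_w/(n)_w)^{1/w}$, so that $\theta=\sum\rho_i^w$. As $(\nu_i-a)/(n-a)$ is nonincreasing in $a$,
\begin{equation} \label{falling} (\nu_i)_j/(n)_j\leq\rho_i^j \qquad (w\leq j\leq n). \end{equation}
So $\beta(c_j)\leq\sum_i\rho_i^j\leq\theta^{j/w}$, which gives hypothesis 1.

For hypothesis 3, sum over the ways of assigning the $t$ cycles to blocks. If block $i$ receives $s_i$ points, then $s_i$ is a multiple of $u$, and the assignment has probability $\prod_i(\nu_i)_{s_i}/(n)_{ut}$. Use the first $s_1$ factors of the denominator for block 1, and bound each of the others below by $9n/10$. By (\ref{falling}), the probability is at most $\rho_1^{s_1}\prod_{i\geq 2}(10\rho_i/9)^{s_i}$. Hence
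\[ \beta(c_u^{(t)})\leq\Big(\rho_1^u+\sum_{i\geq 2}(10\rho_i/9)^u\Big)^t. \]
For $i\geq 2$ one has $\rho_i^w\leq\theta/2$, and $(10/9)^u\leq 2^{(u-w)/w}$ for large $n$. So for every $i$, the $i$th term in the parentheses is at most $\theta^{(u-w)/w}\rho_i^w$. Their sum is at most $\theta^{u/w}$, as required.

For hypothesis 2, first note that
\[ \beta(c_w^{(2)})\leq\frac{\left(\sum_i(\nu_i)_w\right)^2}{(n)_{2w}}=\theta^2(1+O(1/n)), \]
which suffices if $r\leq\sqrt n$. Suppose that $r>\sqrt n$. For large $n$ we have $\theta^r\geq n^{-2}$, so $1-\theta\leq 2\log n/r$. Moreover $\theta\leq\sum(\nu_i/n)^2\leq\nu_1/n$, so $1-\nu_1/n\leq 2\log n/r$. If a set partition is fixed by $c_w^{(2)}$, then either both cycles lie in block 1, or one of them avoids block 1. Thus
\[ \beta(c_w^{(2)})\leq\rho_1^{2w}+2(1-\nu_1/n)^2\leq\theta^2\left(1+O\Big(\frac{\log^2n}{r^2}\Big)\right). \]
Raising this to the $r$th power gives hypothesis 2. \end{proof}

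\medskip

{\bf Example 1: The natural module}

Here $\nu=(n-1,1)$ and $\theta=1-w/n$. We prove Theorem \ref{main1}.

\begin{proof} If $c\leq 0$, then $n^{(w+1)/2}\theta^r\sim e^{-wc}$. So part 2 follows from Theorem \ref{main2}.

For part 1, let $\tau$ be the normalized character of $P_D$. The stabilizer of a random element of $\{1,\dots,n\}^r$ is the symmetric group on the $Y$ points which do not appear in it. By Lemma \ref{stabilizer}, it is enough to show that $\mathbb{E}|L(S_Y)-1|=O(e^{-wc})$. Put $\mu_0=n^{(w-1)/(2w)}$ and $\mu=ne^{-r/n}=\mu_0e^{-c}$. Then $\mu\leq n^{1/3}$, and
\begin{equation} \label{coupon} \mathbb{P}(Y=a)\leq\mathbb{E}\binom Ya=\binom na\left(1-\frac an\right)^r\leq\frac{\mu^a}{a!}\leq\left(\frac{e\mu}{a}\right)^a. \end{equation}
We divide the values $a$ of $Y$ into three ranges.

For $a\leq 10\mu_0$, the number $x(S_a)$ is bounded, and Proposition \ref{block} gives $L(S_a)-1=O(x(S_a))$. By (\ref{coupon}) this range contributes $O(\mathbb{E}\binom Yw/\mu_0^w)=O(e^{-wc})$.

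For $10\mu_0<a\leq n^{0.4}$, the same proposition gives $\log L(S_a)=O(an^{-0.1})$. So $|L(S_a)-1|\leq 2^a$ for large $n$, and the value $a$ contributes at most $(e/5)^ae^{-ca}$.

For $a>n^{0.4}$ we use Lemma \ref{step} directly. It gives
\[ L(S_a)\leq\prod_{i=0}^{a-1}\left(1+Ci(n-i)^{-0.49}\right)\leq\left(1+Can^{-0.49}\right)^a\frac{n^a}{(n)_a} \]
for a constant $C$. Since $(n)_a\geq(n/e)^a$, the value $a$ contributes at most
\[ \left(e^2\mu\Big(\frac1a+Cn^{-0.49}\Big)\right)^a\leq 2^{-a}e^{-ca} \]
for large $n$. In the last two ranges $a\geq w$, so these terms sum to $O(e^{-wc})$. \end{proof}

\medskip

{\bf Example 2: Subsets of a given size}

For the action on $j$-element subsets, $\theta=\left(\binom jw+\binom{n-j}{w}\right)/\binom nw$. If $j=o(n)$, then $\log(1/\theta)\sim wj/n$. The separation cutoff is then at $\frac{3n}{4j}\log n$ for odd $p$ and at $\frac{2n}{3j}\log n$ for $p=2$.

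If $j=\lfloor n/2\rfloor$, then $\theta=2^{1-w}+O(1/n)$. The cutoff has a bounded window, and it is at $\frac32\log_2n$ for odd $p$ and at $\log_2n$ for $p=2$.

\medskip

{\bf Example 3: Tensor space}

Let $W=(k^d)^{\otimes n}$, with $S_n$ permuting the factors. This is the permutation module on words of length $n$ in $d$ letters. The stabilizers are Young subgroups, and $\alpha(\sigma)=d^{-|\sigma|}$. The three numbered hypotheses of Proposition \ref{sharp} hold, since $j-1\geq(w-1)j/w$ for $j\geq w$.

For odd $p$, it follows from (\ref{upper}) and Proposition \ref{sharp} that $\sep(W)$ tends to $0$ if $d/n^{3/2}\rightarrow\infty$, and to $1$ if $d/n^{3/2}\rightarrow 0$. For $p=2$ the same holds with $n$ in place of $n^{3/2}$. In characteristic $0$ one needs $d/n^2\rightarrow\infty$, since the sign representation has multiplicity $\binom dn$.

\end{document}
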